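\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:small}}
\newtheorem*{introC}{Theorem \ref{thm:nef}}
\numberwithin{equation}{section}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathcal R}

\begin{document}
\title{Nef and effective cycles of every codimension on $\Hilb_3\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the effective and nef cones of the Hilbert scheme of three points in $\PP^n$, for every $n$ and in every dimension. We give explicit generators of the effective cones and all linear relations among them. Outside one family of punctual cycles we determine exactly which generators are extremal, and we show that extremality within that family is not governed by linear conditions on the indices. We also prove that every nef class is effective. This extends results of Ryan \& Stathis and of Moreland on cycles of dimensions 2 and 3 for $n=2$ and $n=3$.
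\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\Hilb_3\PP^n$ be the Hilbert scheme of length three subschemes of complex projective space, with $n\ge2$. It is a smooth projective variety of dimension $3n$. Its Chow ring was studied for $n=2$ in \cite{EL88} and for $n=3$ in \cite{RL90}.

Cones of cycles of intermediate dimension are known for few varieties, and they can behave badly: a nef class need not be pseudoeffective \cite{DELV11}. Ryan \cite{Ry21} computed these cones for $\Hilb_2\PP^n$. For three points, Ryan and Stathis \cite{RS21} found $\Eff_2$, $\Eff_3$ and the dual nef cones when $n=2$. Moreland \cite{Mo24} did the same when $n=3$, where the two effective cones have $7$ and $13$ extremal rays. She left the cones of fourfolds and fivefolds open, and expected $\Eff_2(\Hilb_3\PP^n)$ to stabilize as $n$ grows.

In this paper we treat all $n$ and all dimensions. Our generators are written $Y(a,b,c)$. The triple $(a,b,c)$ is a Schubert condition on the plane spanned by a scheme, and $Y$ is one of $29$ positions of the scheme inside that plane. The main results are as follows; they are proved in Section \ref{sec:cones}.

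\begin{introA}
For $n\ge2$ and $1\le k<3n$, the cone $\Eff_k(X)$ is spanned by an explicit set $\R_k$ of subvarieties $Y(a,b,c)$. The cone $\Nef^k(X)$ is cut out by the corresponding explicit inequalities. Each member of $\R_k$ spans its own extremal ray, except possibly the punctual cycles $K_p(a,b,c)$ with $a\ge1$ and $a+c\le n$.
\end{introA}

\begin{introB}
We obtain the exact list of extremal rays whenever $n\le5$, or $k\le7$, or $k\ge 2n-3$. For $k=1,\dots,8$, the cone $\Eff_k(\Hilb_3\PP^3)$ has
\[2,\ 7,\ 13,\ 23,\ 24,\ 18,\ 12,\ 2\]
extremal rays. The cone $\Eff_k(\Hilb_3\PP^n)$ is independent of $n$ for $n\ge k+1$.
\end{introB}

\begin{introC}
Every nef class on $X$ is effective, and products of nef classes are nef.
\end{introC}

The papers \cite{RS21,Mo24} construct nef classes and test them on the $\mathrm{PGL}$-orbits. We instead degenerate cycles by a Borel subgroup, following Hirschowitz \cite{Hi84} and Fulton, MacPherson, Sottile and Sturmfels \cite{FMSS95}. The action has complexity one, so polyhedrality of the cones follows from general theory \cite[Corollary 18.2]{Ti06}. Our contribution is to find the generators, the relations and the extremal rays. The use of Borel eigenfunctions and divided differences to produce relations comes from \cite{FMSS95,Br97}. Theorem \ref{thm:nef} adapts an argument of Li \cite{Li13} for spherical varieties.

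\begin{remark}
The exceptional family affects only whether the set $\R_k$ is minimal. Theorem \ref{thm:Kp} gives a binomial criterion for $K_p(a,b,c)$ to be redundant. It also shows that, for large $e$ and $n\ge3a+2e$, the cycle $K_p(a,a+e,a+e+1)$ is extremal exactly when $a>e(e+1)/2$. Hence no finite list of linear conditions on $n,a,b,c$ describes all the extremal rays. We do not have a closed formula that decides every member of this family with $a\ge2$ and $a+c\le n$.
\end{remark}

Section \ref{sec:prelim} collects background. Section \ref{sec:orbits} lists the Borel-stable subvarieties, and Section \ref{sec:chow} presents the Chow groups. Section \ref{sec:cones} proves the main theorems, and Section \ref{sec:Kp} studies the exceptional family. The divisor computations behind the relations are in Appendix \ref{app}.

\section{Preliminaries on Hilbert schemes of points}\label{sec:prelim}

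\subsection{Groups of cycles and positive cones}
Chow groups have real coefficients. The cone $\Eff_k(X)\subset A_k(X)$ is spanned by the classes of $k$-dimensional subvarieties, and $\Nef^k(X)$ is its dual.

The diagonal torus has finitely many fixed points on $X$. Each coordinate line contains four, and each coordinate plane contains ten that are not collinear. By the Bia\l ynicki-Birula decomposition \cite{BB73}, rational and numerical equivalence agree on $X$, and
\begin{equation}\label{eq:rank}
\dim A_*(X)=10\binom{n+1}{3}+4\binom{n+1}{2}.
\end{equation}

\subsection{Techniques for computing the cones}

\begin{theorem}[{\cite{Hi84,FMSS95}; see \cite[Section 3]{Li13}}]\label{thm:H}
If a connected solvable linear algebraic group acts on a projective variety, then every effective cycle is rationally equivalent to an effective cycle with stable components.
\end{theorem}

\begin{lemma}\label{lem:test}
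Suppose $[N]=\sum m_Y[Y]$ in $A_k(X)$, where $N$ and the $Y$ are subvarieties and all $m_Y>0$. Let $Q$ be one of the following loci:
\begin{enumerate}
\item the schemes whose three points, listed with multiplicity in some order, lie on three general linear spaces of given codimensions;
\item the schemes contained in some member of a general pencil of quadrics.
\end{enumerate}
If $N$ misses $Q$, then so does every $Y$. In particular, neither the dimension of the locus swept out in $\PP^n$ nor the dimension of the image in $\Sym^3\PP^n$ is larger for $Y$ than for $N$.
\end{lemma}
\begin{proof}
In (1), $Q$ comes from a moving cycle on $(\PP^n)^3$. In (2), it is the degeneracy locus of two general sections of the globally generated bundle with fibers $H^0(\mathcal O_\Gamma(2))$. In both cases $Q$ meets the given subvarieties properly, with positive multiplicities. Intersect the equation with $Q$ and with a power of an ample class.
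\end{proof}

\section{Analyzing the Borel orbits}\label{sec:orbits}

Fix a flag $\Lambda_0\subset\dots\subset\Lambda_n=\PP^n$ with $\dim\Lambda_i=i$, and let $B$ be its stabilizer.

First consider a plane with a flag $p\in L$. A non-collinear scheme of length three in it is one of the following:
\begin{itemize}
\item a triangle;
\item a double point at $x$ with tangent line $m$, together with a point $y\notin m$; here we write $s$ for the line $xy$;
\item a curvilinear triple point at $x$ with tangent line $m$;
\item a fat point at $x$.
\end{itemize}
Table \ref{tab:types} defines $29$ \emph{types}. Each is the closure of the locus described, and its \emph{level} is its dimension.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l|l|l}
level & triangles & double points & curvilinear & fat\\ \hline
6 & $T$: all &&&\\ \hline
5 & $H$: a vertex on $L$ & $D$: all &&\\
  & $F$: a side through $p$ &&&\\ \hline
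4 & $T_p$: $p$ is a vertex & $D_x$: $x\in L$;\ \ $D_y$: $y\in L$ & $K$: all &\\
  & $T_L$: $L$ is a side & $D_m$: $p\in m$;\ \ $D_s$: $p\in s$ &&\\
  & $T_*$: a vertex on $L$, with &&&\\
  & \quad the opposite side through $p$ &&&\\ \hline
3 & $T_0$: $p$ is a vertex & $D_{xp}$: $x=p$;\ \ $D_{yp}$: $y=p$ & $K_x$: $x\in L$ &\\
  & \quad and $L$ is a side & $D_{mL}$: $m=L$;\ \ $D_{sL}$: $s=L$ & $K_m$: $p\in m$ &\\
  && $D_{ym}$: $y\in L$, $p\in m$ &&\\ \hline
2 && $E_1$: $x=p$, $m=L$ & $K_p$: $x=p$ & $\Phi$: all\\
  && $E_2$: $x=p$, $s=L$ & $K_L$: $m=L$ &\\
  && $E_3$: $y=p$, $s=L$ &&\\ \hline
1 &&& $K_0$: $x=p$, $m=L$ & $\Phi_x$: $x\in L$\\ \hline
0 &&&& $\Phi_p$: $x=p$
\end{tabular}
\medskip
\caption{The types.}\label{tab:types}
\end{table}

Let $0\le a<b<c\le n$. Consider the planes $\Pi$ for which $\dim(\Pi\cap\Lambda_i)$ jumps at $i=a,b,c$. Each carries the flag $p=\Pi\cap\Lambda_a$, $L=\Pi\cap\Lambda_b$. Let $Y(a,b,c)\subset X$ be the closure of the set of schemes of type $Y$ in these planes.

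We encode collinear schemes by allowing $a=-1$. For $0\le b<c\le n$, consider the lines whose intersections with the flag jump at $b$ and $c$, and let $q$ be the point of such a line in $\Lambda_b$. We define $Y(-1,b,c)$, abbreviated $Y(b,c)$, for seven types. It is the closure of the following family of divisors on these lines:
\[
\begin{array}{c|c|c|c|c|c|c}
T&H&D&D_x&D_y&K&K_x\\ \hline
x+y+z&q+x+y&2x+y&2q+y&2x+q&3x&3q
\end{array}
\]
We call the varieties $Y(a,b,c)$ \emph{generators}, and $(a,b,c)$ their \emph{index}. Indices are ordered componentwise. In all cases
\[\dim Y(a,b,c)=a+b+c-3+\operatorname{level}(Y).\]
A symbol $Y(a,b,c)$ that has not been defined means zero.

Use affine coordinates $(\xi,\eta)$ on $\Pi\setminus L$ in which $p$ is the vertical direction. For a general scheme in $T(a,b,c)$, let $j$ be the invariant of the unordered triple $\xi_1,\xi_2,\xi_3$ under affine changes of $\xi$. If $a=-1$, take for $\xi$ a coordinate on the line with $q$ at infinity. Thus $j$ is a $B$-invariant rational function.

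\begin{proposition}\label{prop:orbits}
Every $B$-stable subvariety of $X$ is a generator, or the closure of a fiber of $j$ in the part of some $T(a,b,c)$ where the $\xi_i$ are distinct. All of them, except the $T(a,b,c)$, have a dense $B$-orbit.
\end{proposition}
\begin{proof}
The span of a general scheme in a stable subvariety ranges over a Schubert cell. The stabilizer of a plane or line in that cell is connected, and acts on it through the full stabilizer of the induced flag. So it suffices to work in one plane or line. The case of a line is immediate.

In a plane the group acts by
\[(\xi,\eta)\mapsto(t_1\xi+t_2,\ t_3\eta+t_4\xi+t_5).\]
The orbits of affine triangles with distinct $\xi_i$ are the fibers of $j$. The other triangles form six orbits. For double points, the six relative positions of $(x,m)$ and $(p,L)$ leave $1,1,2,2,3,4$ orbits for $y$. These are the thirteen types listed. For a curvilinear point, the stabilizer of $(x,m)$ scales the curvature nontrivially, so there are six orbits. Fat points give three.
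\end{proof}

The \emph{height} of a generator is the least $i$ such that all its schemes are supported in $\Lambda_i$. Among the types of level at most $3$, the height is
\begin{itemize}
\item $a$ for $K_0,K_p,\Phi_p$;
\item $b$ for $K_L,K_x,\Phi_x,E_2,E_3,D_{sL}$;
\item $c$ for the others.
\end{itemize}

\section{The Chow groups of $\Hilb_3\PP^n$}\label{sec:chow}

Let $\partial_1Y$ be the cycle swept out by a type $Y$ as $p$ moves along $L$. Let $\partial_2Y$ be the cycle swept out as $L$ turns about $p$. Both are counted with degree, and are zero if the dimension does not increase. The nonzero values that we need are
\begin{align*}
\partial_1&:\ F\mapsto3T,\quad T_p,T_*\mapsto H,\quad D_s\mapsto D,\quad D_{xp}\mapsto D_x,\quad K_0\mapsto K_L,\quad K_p\mapsto K_x,\quad K_m\mapsto K,\\
\partial_2&:\ H\mapsto3T,\quad T_L,T_*\mapsto F,\quad D_x\mapsto D,\quad D_{sL}\mapsto D_s,\quad K_0\mapsto K_p,\quad K_L\mapsto K_m,\quad K_x\mapsto K.
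\end{align*}
Define three lowering operators by $\alpha Y(a,b,c)=Y(a-1,b,c)$ and
\[
\beta Y(a,b,c)=\begin{cases}Y(a,b-1,c)&b>a+1,\\ (\partial_1Y)(a-1,a,c)&b=a+1,\end{cases}
\]
\[
\gamma Y(a,b,c)=\begin{cases}Y(a,b,c-1)&c>b+1,\\ (\partial_2Y)(a,b-1,b)&c=b+1>a+2,\\ (\partial_1\partial_2Y)(a-1,a,a+1)&c=a+2.\end{cases}
\]
Put $u=\beta-\alpha$, $v=\gamma-\beta$ and $w=\gamma-\alpha$.

\begin{proposition}\label{prop:rel}
At every index with $a\ge0$, the following hold in $A_*(X)$:
\[
\begin{array}{rl@{\qquad}rl}
(\mathrm R1)&D=2H+2(u+2v)T&(\mathrm R11)&K_x=D_{mL}+D_{xp}+D_{sL}+wD_x\\
(\mathrm R2)&F=H+(v-u)T&(\mathrm R12)&K_m=D_{yp}+D_{xp}+D_{sL}+wD_s\\
(\mathrm R3)&D_x=T_p+T_*+uH&(\mathrm R13)&E_1+E_2=K_p-vD_{xp}\\
(\mathrm R4)&D_y=2T_p+4T_L+2wH&(\mathrm R14)&E_2+E_3=K_L-uD_{sL}\\
(\mathrm R5)&D_s=T_L+T_*+vF&(\mathrm R15)&\Phi_p=(\alpha-2\beta+\gamma)K_0\\
(\mathrm R6)&D_m=4T_p+2T_L+2wF&(\mathrm R16)&\Phi_x=3K_0+(\beta+\gamma-2\alpha)K_L\\
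(\mathrm R7)&K=D_x+D_y-D_s+vD&(\mathrm R17)&\Phi=3K_p+(\beta+\gamma-2\alpha)K_m\\
(\mathrm R8)&D_{yp}=2T_0+2vT_p&(\mathrm R18)&3K_0=(\alpha+\beta-2\gamma)K_p\\
(\mathrm R9)&D_{mL}=2T_0+2uT_L&(\mathrm R19)&3K_L=(\alpha+\beta-2\gamma)K_x\\
(\mathrm R10)&D_{ym}=2(T_0+D_{xp}+D_{sL})+2wT_*&&
\end{array}
\]
At every index with $a=-1$, we have
\[(\mathrm R20)\ \ D=4H+6vT,\qquad(\mathrm R21)\ \ D_y=2D_x+2vH,\qquad(\mathrm R22)\ \ K=D_x+D_y+vD.\]
For $a\ge0$ we also have
\begin{equation}\label{eq:extra}
3K_m=3K_x+(\alpha-2\beta+\gamma)K.
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app}. We regard each relation as a formal combination of generators, its left side minus its right side. The terms at its own index form its \emph{leading part}. The remaining terms form its \emph{tail}, and they have smaller indices.

\begin{proposition}\label{prop:gen}
The generators of dimension $k$ span the cone $\Eff_k(X)$. The relations \textup{(R1)--(R22)} form a basis of the linear relations among the generators.
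\end{proposition}
\begin{proof}
By Theorem \ref{thm:H} and Proposition \ref{prop:orbits}, the first claim only requires us to treat a fiber $W$ of $j$. Let $e_2,e_3$ be the elementary symmetric functions of the $\xi_i$ after centering. Then $W$ is cut out by $e_2$, by $e_3$, or by a combination of $e_2^3$ and $e_3^2$ other than the discriminant. If this function has degree $d$ in the $\xi_i$, its divisor is $W-dH$ and its weight is $dv$. By \eqref{eq:weight}, $W=d(H+vT)$. Now $6(H+vT)$ equals $D+2F+2H$ if $a\ge0$, and equals $D+2H$ if $a=-1$.

At each index the leading parts are independent. They express all types in terms of the ten types
\[T,\ H,\ T_p,\ T_L,\ T_*,\ T_0,\ D_{xp},\ D_{sL},\ E_2,\ K_p\]
if $a\ge0$, and in terms of $T,H,D_x,K_x$ if $a=-1$. So the relations are independent, and the quotient by them has dimension \eqref{eq:rank}. This quotient surjects onto $A_*(X)$, so the two are isomorphic.
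\end{proof}

\section{Nef and effective cones in every (co)dimension}\label{sec:cones}

Fix $1\le k<3n$. Let $\R_k$ be the set of $k$-dimensional generators that are \emph{not} listed in Table \ref{tab:omit}. We call the listed ones \emph{omitted}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l}
omitted generator & rule expressing it with nonnegative coefficients\\ \hline
$H$ with $a\ge0$, $c=b+1$ & $4H=D+2F+6\beta T$\\
$F$ with $b=a+1$ & (R2)\\
$T_0$ with $c=b+1$ & (R8)\\
$T_0$ with $a\ge1$, $b=a+1$ & (R9)\\
$D_m,D_{mL},D_{ym},K_m,K_L,\Phi_x,\Phi$ with $a=0$ & (R6), (R9), (R10), (R12), (R14), (R16), (R17)\\
$K_m$ with $b=a+1$ & \eqref{eq:extra}\\
$K_x$ with $a\ge-1$, $b=a+2$ & (R19) at $(a+1,b,c)$\\
$K_0$ with $a\ge1$, $c=b+1$ & (R18)\\ \hline
$\Phi_p(0,1,c)$ & (R15)\\
$K_0(0,b,c)$ with $b\ge2$, $c<n$ & (R15) at $(0,b,c+1)$\\
$K_p(0,b,b+1)$ with $b+1<n$ & (R15) at $(0,b+1,b+2)$\\
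$K_p(0,b,c)$ with $c>b+1$ & (R18) at $(0,b+1,c)$\\
$K_x(0,c)$ & (R18) at $(0,1,c)$\\ \hline
$D(0,c),\ D_y(0,c),\ K(0,c)$ & (R20), (R21), (R22)\\
$H(b,b+1)$ with $b\ge1$ & (R20)\\
$D_x(1,2)$ & $3D_x(1,2)=K(1,2)+6H(0,2)$\\
$D_y(1,2)$ & $3D_y(1,2)=2K(1,2)+6H(0,2)+18T(0,1)$\\
$D_y(1,3)$ & $3D_y(1,3)=3D_x(1,3)+K(1,3)+12T(0,2)$
\end{tabular}
\medskip
\caption{The omitted generators. The last three rules follow from (R20)--(R22).}\label{tab:omit}
\end{table}

\begin{theorem}\label{thm:main}
The cone $\Eff_k(X)$ is spanned by $\R_k$. The cone $\Nef^k(X)$ is the cone of real functions on the $k$-dimensional generators that satisfy \textup{(R1)--(R22)} and are nonnegative on $\R_k$.

Every member of $\R_k$, other than the $K_p(a,b,c)$ with $a\ge1$ and $a+c\le n$, spans an extremal ray of $\Eff_k(X)$ containing no other member.
\end{theorem}

To prove the first two statements, scale all generators to have degree one with respect to an ample class. Each rule then writes an omitted generator as a convex combination of generators. By inspection, a chain of rules leads from each omitted generator to a member of $\R_k$. So the minimum of any linear functional on the generators is attained on $\R_k$. Together with Proposition \ref{prop:gen}, this proves both statements.

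The last statement follows from the next proposition, which takes up the next two subsections. We write $\rho[Y]$ for the coefficient of $Y$ in a relation $\rho$.

\begin{proposition}\label{prop:one}
Let $\rho\neq0$ be a linear relation among the members of $\R_k$ with at most one negative coefficient. Then it has exactly one, and it occurs on some $K_p(a,b,c)$ with $a\ge1$ and $a+c\le n$.
\end{proposition}

\subsection{Relations of level at least three}
Call (R13)--(R19) \emph{low}, and the other relations \emph{high}. High relations involve only types of level at least $3$. We assign a \emph{vector} to each such type, as follows.
\begin{itemize}
\item Level $6$: $T=1$.
\item Level $5$, $a\ge0$: $H=F=1$ and $D=2$.
\item Level $4$, $a\ge0$, in the basis $(T_p,T_L,T_*)$:
\[D_x=(1,0,1),\quad D_s=(0,1,1),\quad D_y=(2,4,0),\quad D_m=(4,2,0),\quad K=(3,3,0).\]
\item Level $3$, $a\ge0$, in the basis $(T_0,D_{xp},D_{sL})$:
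\[D_{yp}=D_{mL}=(2,0,0),\quad D_{ym}=(2,2,2),\quad K_x=K_m=(2,1,1).\]
\item For $a=-1$: $H=1$, $D=4$ in level $5$; $D_x=1$, $D_y=2$, $K=3$ in level $4$; $K_x=1$ in level $3$.
\end{itemize}
Since $k$ is fixed, an index determines the level. The leading parts of combinations of high relations at an index are exactly the combinations of types with vector zero. So a nonzero leading part has a negative coefficient.

\begin{lemma}\label{lem:max}
Let $\epsilon$ be a combination of generators of level at least $3$, with no term of index $>J$. Let $\sigma$ be a combination of high relations. Suppose that $\epsilon+\sigma$ has nonnegative coefficients at all indices $\ge J$. Then no relation of index $>J$ occurs in $\sigma$, and the vector of $\epsilon$ at $J$ is nonnegative.
\end{lemma}
\begin{proof}
Suppose a relation of index $>J$ occurs, and choose such an index maximal. There $\epsilon+\sigma$ is a nonzero leading part, so it has a negative coefficient. This is excluded. Hence $\epsilon$ and $\epsilon+\sigma$ have the same vector at $J$.
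\end{proof}

\begin{lemma}\label{lem:high}
A combination $\rho$ of high relations that is supported on $\R_k$ and has at most one negative coefficient is zero.
\end{lemma}
\begin{proof}
Suppose $\rho\ne0$. Every maximal index at which a relation occurs carries a negative coefficient. So there is only one such index, $I=(a,b,c)$, and the negative term $N$ has index $I$. Write ``leading part'' and ``tail'' for those of the relations occurring at $I$. Removing the leading part from $\rho$ leaves nonnegative coefficients. So Lemma \ref{lem:max} applies to the tail, and to anything that differs from the tail by high relations.

\smallskip\noindent\emph{Level $5$.} No relation occurs below $I$, so the tail itself is nonnegative. Let $a\ge0$, and let $d,f$ be the coefficients of $D,F$. Then $H$ has coefficient $-2d-f$, and the tail is
\[(2d-f)\alpha T+(2d+2f)\beta T-(4d+f)\gamma T.\]
Here $\alpha T\neq0$. If $\beta T=0$, then $F$ is omitted and $f=0$. If $\gamma T=0$, then $H$ is omitted and $f=-2d$. In each of the four resulting cases, nonnegativity forces $d=f=0$.

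If $a=-1$, then $D$ and $H$ both lie in $\R_k$ only when $b\ge1$ and $c>b+1$. In that case the tail of (R20) has both signs.

\smallskip\noindent\emph{Level $4$, $a\ge0$.} The vectors show that $N$ is not $T_p$, $T_L$ or $T_*$. If $N=D_x$, the leading part is a positive multiple of $T_p+T_*-D_x$, and the tail is that multiple of $uH$. If $N=D_s$, the tail is likewise a positive multiple of $vF$. The terms $-\alpha H$ and $-\beta F$ are nonzero and contradict Lemma \ref{lem:max}.

Otherwise $N$ is $D_y$, $D_m$ or $K$, and the leading part does not involve $T_*,D_x,D_s$. Let $y,m,\kappa$ be the coefficients of $D_y,D_m,K$, so that $m=0$ if $a=0$. Put $t=2y+2m+3\kappa$. Then $T_p$ and $T_L$ have coefficients $-t-2m\ge0$ and $-t-2y\ge0$. The tail is
\[-w\bigl((2y+3\kappa)H+2mF\bigr)-\kappa v(D-H-F).\]
Its vector at $(a-1,b,c)$ is $t$, so $t\ge0$. If $t>0$, both $y$ and $m$ are negative. Hence $t=0$, one of $y,m$ is zero, the other is negative, and $\kappa>0$.

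Modulo (R1), (R2) and terms with smaller third index, the tail now equals
\[2m\,T(a-2,b,c)-(4m+3\kappa)\,T(a-1,b-1,c).\]
The first term is negative if $m<0$, and the second is negative if $m=0$. Either contradicts Lemma \ref{lem:max}.

\smallskip\noindent\emph{Level $4$, $a=-1$.} Let $y,\kappa$ be the coefficients of $D_y,K$. Then $D_x$ has coefficient $-2y-3\kappa$, and the tail is $-v(2(y+\kappa)H+\kappa D)$. By Table \ref{tab:omit}, we have $b\ge1$ and $(b,c)\ne(1,2)$.

Suppose $c>b+1$. The vectors at $(b-1,c)$ and $(b,c-1)$ are $\pm(2y+6\kappa)$, so $y=-3\kappa$. As only one coefficient is negative, $\kappa>0$. Thus $(b,c)\neq(1,3)$, where $D_y$ is omitted. By (R20) the tail is equivalent to
\[-6\kappa\bigl(T(b-2,c)-2T(b-1,c-1)+T(b,c-2)\bigr).\]
At least one of the outer terms is nonzero, which contradicts Lemma \ref{lem:max}.

Suppose $c=b+1\ge3$. The only relation below $I$ is (R20) at $(b-1,b+1)$; let $\lambda$ be its coefficient. The coefficients of $T(b-2,b+1)$, $H(b-1,b+1)$, $T(b-1,b)$ and $D(b-1,b+1)$ give
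\[\lambda\ge0,\qquad y+\kappa\ge2\lambda,\qquad y+\kappa\le-\lambda,\qquad \kappa+\lambda\ge0.\]
So $\lambda=0$ and $y=-\kappa\le0$. Then $D_x$ and $D_y$ both have coefficient $-\kappa$, which forces $\kappa=0$.

\smallskip\noindent\emph{Level $3$.} Here $a\ge0$. Let $y,m,z,\kappa,\lambda$ be the coefficients of $D_{yp},D_{mL},D_{ym},K_x,K_m$. Then $T_0$ has coefficient $t=-2(y+m+z+\kappa+\lambda)$. Both $D_{xp}$ and $D_{sL}$ have coefficient $x=-(2z+\kappa+\lambda)$, so $x\ge0$. The tail is
\[-2(y+\lambda)vT_p-2(m+\kappa)uT_L-w(2zT_*+\kappa D_x+\lambda D_s).\]

If $a=0$, then $m=z=\lambda=0$ and $x=-\kappa$. The term $\kappa D_x(-1,b,c)$ gives $\kappa\ge0$, so $\kappa=0$.

If $a\ge1$, the vector of the tail at $(a-1,b,c)$ is
\begin{equation}\label{eq:avec}
(\kappa,\ 2m+2\kappa+\lambda,\ -x).
\end{equation}
It is nonnegative, so $x=0$, $\kappa\ge0$ and $z=-(\kappa+\lambda)/2$. There are two subcases.
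\begin{itemize}
\item Let $b=a+1$. Then $t=\lambda=0$, so $z=y+m=-\kappa/2$. Since at most one coefficient is negative, $\kappa=0$ and $y=-m$. By \eqref{eq:avec}, $m>0$. The tail is
\[2m\bigl(T_L(a-1,a+1,c)-H(a-1,a,c)+\gamma T_p\bigr).\]
The only nonnegative combination of types with vector $(0,2m,0)$ is $2mT_L$. So no relation occurs at $(a-1,a+1,c)$. The vector of $\rho$ at $(a-1,a,c)$ is therefore negative, a contradiction.
\item Let $b>a+1$. The vector at $(a,b-1,c)$ gives $y+\lambda\ge0$ and $m+\kappa\le0$. Then \eqref{eq:avec} gives $\lambda\ge-2(m+\kappa)\ge0$. If $\kappa>0$ or $m<0$, then both $m$ and $z$ are negative. So $\kappa=m=0$. If $\lambda>0$, then $z<0$ and also $t+2y=-\lambda<0$. So $\lambda=z=0$.
\end{itemize}
In the cases that remain, the leading part is $y(D_{yp}-2T_0)$ and the tail is $2y(\beta-\gamma)T_p$. As $\beta T_p\ne0$, we get $y>0$. Then $N=T_0$ lies in $\R_k$, so $c>b+1$. The term $-2y\,T_p(a,b,c-1)$ gives the final contradiction.
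\end{proof}

\begin{remark}\label{rem:kappa}
In level $3$, the deduction that $\kappa=0$ used only the coefficients of $\rho$ at indices with third entry at least $c$. It did not use whether $K_x(I)$ is omitted.
\end{remark}

\subsection{The remaining relations}
Expand a relation $\rho$ in the basis of Proposition \ref{prop:gen}. Let
\[r_1,\ r_2,\ f_1,\ f_2,\ f_3,\ h,\ g\]
be the coefficients of (R13), \dots, (R19), in this order. They are functions of $(a,b,c)$, which we extend by zero outside $0\le a<b<c\le n$. The coefficients of $E_1,E_2,E_3$ in $\rho$ are $r_1,\,r_1+r_2,\,r_2$. Those of $\Phi_p,\Phi_x,\Phi$ are $f_1,f_2,f_3$. Moreover,
\begin{align}
\rho[K_0(a,b,c)]={}&3h(a,b,c)-3f_2(a,b,c)+2f_1(a,b+1,c)-f_1(a+1,b,c)-f_1(a,b,c+1),\label{eq:K0}\\
\rho[K_p(a,b,c)]={}&2h(a,b,c+1)-h(a+1,b,c)-h(a,b+1,c)\label{eq:Kp}\\
&-3f_3(a,b,c)-r_1(a,b,c)-\delta_{c,b+1}f_1(a,b+1,b+2).\notag
\end{align}

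\begin{lemma}\label{lem:zero}
Let $1\le e\le2n-2$. The members of $\R_e$ of height zero are the $\Phi_p(0,b,c)$ of dimension $e$ with $b\ge2$, and one further generator $M_e$. They are linearly independent. Every other generator of height zero and dimension $e$ is a nonnegative combination of them in which $M_e$ has positive coefficient.
\end{lemma}
\begin{proof}
The generator $M_e$ is $K_0(0,1,e+1)$ for $e<n$, is $K_0(0,e+2-n,n)$ for $n\le e\le 2n-3$, and is $K_p(0,n-1,n)$ for $e=2n-2$. Each rule in the middle block of Table \ref{tab:omit} involves only generators of height zero, and produces at least one that is not of type $\Phi_p$. This gives the last claim.

Consider a relation among generators of height zero. It has $r_1=r_2=f_2=f_3=0$, and $f_1=0$ for $a\ge1$. So $h=0$ for $a\ge1$ by \eqref{eq:K0}, and the coefficients of $K_L$ give $g=0$. No high relation occurs, as one sees at a maximal index. Thus the relation is a combination of (R15) and (R18) with $a=0$. These relations correspond bijectively to the omitted generators of height zero. Independence follows by counting dimensions.
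\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
A nonzero effective cycle has nonzero class, so $\rho$ has a negative coefficient, on a generator $N$. By Lemma \ref{lem:test}, every generator in $\rho$ has height at most that of $N$. By Lemma \ref{lem:zero}, $N$ has positive height. We go through the possible types of $N$.

\smallskip\noindent\emph{Step 1: $N$ is not of type $\Phi_p$, $\Phi_x$ or $\Phi$.} Suppose it is, let $i$ be its height, and put $e=k-i$. Every generator in $\rho$ has image of dimension at most $i$ in $\Sym^3\PP^n$. Intersect $\rho$ with the locus of schemes meeting a general linear space of codimension $i$. Each generator contributes zero, or a positive combination of general fibers of its map to $\Sym^3\PP^n$.

Up to translation, the fibers of $\Phi_p(i,b,c)$, $\Phi_x(a,i,c)$ and $\Phi(a,b,i)$ are
\[\Phi_p(0,b,c),\qquad\Phi_p(0,a+1,c),\qquad\Phi_p(0,a+1,b+1).\]
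These are pairwise distinct. Since $N\in\R_k$, its fiber is one of the basis elements $\Phi_p(0,b',c')$ with $b'\ge2$, and $e\ge2$.

The fiber of any other punctual generator is a translate of a generator of height zero that is not of type $\Phi_p$. The fiber of a non-punctual generator consists of schemes with a fixed support $2q+q'$. Move $q'$ to $q$ along a line, and apply Theorem \ref{thm:H} to the punctual schemes containing a fixed subscheme of length two. This shows that the class of the fiber is a positive multiple of $K_0(0,1,e+1)$.

Now expand everything in the basis of Lemma \ref{lem:zero}. All coefficients are nonnegative, apart from the term coming from $N$. The coefficient of $M_e$ shows that only basis elements of type $\Phi_p$ occur. This contradicts their independence.

\smallskip\noindent\emph{Step 2: $N$ is not $E_1$ or $E_2$.} We have $\rho[E_2]=\rho[E_1]+\rho[E_3]$ at each index. This excludes $E_2$. It also shows that if $N=E_1(a,b,c)$, then $E_3(a,b,c)$ occurs in $\rho$.

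If $b\ge2$, take $Q$ as in Lemma \ref{lem:test}(1), with codimensions $1,\,b-1,\,a$. It misses $E_1$, whose double point lies in $\Lambda_a$. It meets $E_3$, which has $x\in\Lambda_b$ and $y\in\Lambda_a$.

If $(a,b)=(0,1)$, take $Q$ as in Lemma \ref{lem:test}(2). It misses $E_1$, whose schemes contain a fixed subscheme of length two. It meets $E_3$: take the quadric of the pencil through $\Lambda_0$, its other point $x\in\Lambda_1$, and a tangent direction at $x$ inside $\Lambda_c$. Both cases contradict Lemma \ref{lem:test}.

From now on $r_1,f_1,f_2,f_3\ge0$. Also $\rho[K_0(a,b,b+1)]\ge0$ for all $a,b$, because these generators are omitted or have height zero.

\smallskip\noindent\emph{Step 3: if $N$ is not of type $K_p$, then $h=r_1=f_1=f_2=f_3=0$, and $N$ is not $K_0$ or $E_3$.} Equation \eqref{eq:K0} gives $h(a,b,b+1)\ge0$. Then \eqref{eq:Kp} gives $h\ge0$ by induction on $c$.

Suppose $h(a,b,c)>0$. By \eqref{eq:Kp}, $h(a-1,b,c+1)>0$ if $a\ge1$, and $h(a,b-1,c+1)>0$ if $b>a+1$. So $h(0,1,c')>0$ for some $c'$. But $h(0,1,c')=-\rho[K_x(0,c')]=0$. Hence $h=0$, and \eqref{eq:Kp} gives $f_3=r_1=0$.

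Suppose $f_1(a,b,c)>0$ with $b$ maximal. Then $\rho$ is negative on $K_0(a-1,b,c)$ if $a\ge1$, and on $K_0(a,b,c-1)$ if $c>b+1$. If $a=0$ and $c=b+1$, it is negative on $K_p(0,b-1,b)$. In each case we get two negative coefficients, or a negative coefficient that has already been excluded. So $f_1=0$.

Now $\rho[K_0]=-3f_2$. Since $\Phi_x(I)$ has greater height than $K_0(I)$, it follows that $N$ is not $K_0$ and that $f_2=0$. Finally $\rho[E_2]=\rho[E_3]$, so $N$ is not $E_3$.

In this situation $r_2\ge0$ and $\rho[K_L]=3g-r_2$. In level $3$, the low relations contribute
\begin{equation}\label{eq:tau}
\tau(a,b,c)\,K_x(a,b,c)+\bigl(r_2(a,b+1,c)-r_2(a+1,b,c)\bigr)D_{sL}(a,b,c),
\end{equation}
where
\[\tau(a,b,c)=2g(a,b,c+1)-g(a+1,b,c)-g(a,b+1,c).\]
High relations do not change the vectors in level $3$. So if $\tau(J)<0$, then $\rho$ has a negative coefficient at $J$.

\smallskip\noindent\emph{Step 4: $N$ is not $K_L(I)$.} Suppose it is, with $I=(a,b,c)$. Then $a\ge1$ and $\tau\ge0$, and $g\ge0$ away from $I$.

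If $g(I)\ge0$, then $g=0$. Indeed, a point $(a',b',c')$ of its support with $c'$ maximal would give $\tau(a'-1,b',c')<0$. Then $r_2$ is supported at $I$ and positive there. By \eqref{eq:tau}, the vector of $\rho$ at $(a-1,b,c)$ has a negative entry, which is impossible.

So $g(I)<0$. If $c>b+1$, this gives $\tau(a,b,c-1)<0$. Hence $c=b+1$. At an index of level $3$ with third entry $>b$, only $K_x$ and $D_{sL}$ have height at most $b$. Their vectors are independent, so no high relation occurs at such an index.

If $b=a+1$, the omitted generator $K_x(a-1,b,c)$ therefore has coefficient $\tau(a-1,b,c)>0$, a contradiction. If $b>a+1$, then (R19) at $I$ contributes $2g(I)K(a,b-1,b)$. By \eqref{eq:avec}, the $T_p$-entry of the vector of $\rho$ at $(a,b-1,b)$ is $6g(I)+\kappa$. Here $\kappa$ is the coefficient of $K_x$ in the leading part of the high relations at $(a+1,b-1,b)$, or zero if that is not an index. By \eqref{eq:tau}, this leading part can be negative only on $K_x$ and $D_{sL}$. Its coefficients on $D_{sL}$ and $D_{xp}$ agree, so it can be negative only on $K_x$. Hence $\kappa\le0$ and $6g(I)+\kappa<0$, a contradiction.

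\smallskip\noindent\emph{Step 5: $N$ does not have level at least $3$.} Suppose it does. Then $g\ge r_2/3\ge0$, and $g\ne0$ by Lemma \ref{lem:high}. Choose $I=(a,b,c)$ in the support of $g$ with $c$ maximal. Then $\tau(a-1,b,c)<0$, and also $\tau(a,b-1,c)<0$ if $b>a+1$. So $I$ is unique, $b=a+1$, and $N$ has index $J=(a-1,a+1,c)$.

The generator $K_x(J)$ is omitted, so $a\ge1$. Let $\rho'$ be the high part of $\rho$. At indices of level at least $3$ with third entry $\ge c$, it agrees with
\[\rho+g(I)K_x(J)+r_2(I)D_{sL}(J).\]
Thus $\rho'[K_x(J)]=g(I)>0$. This contradicts Remark \ref{rem:kappa}, applied to $\rho'$ at $J$.

\smallskip\noindent\emph{Step 6: if $N=K_p(a,b,c)$, then $a+c\le n$.} Suppose $a+c>n$. On indices $(a',b',c')$ with $b'>b$, the argument of Step 3 gives $h\ge0$. A positive value would propagate to $h(0,b+1,a+c)>0$, which is impossible. So $h=0$ on these indices.

Next, $f_1=0$ on these indices. Otherwise take a point of its support with $b'$ maximal. Then \eqref{eq:K0} gives a negative coefficient on some $K_0$, unless $a'=0$ and $c'=b'+1$. In that case $2b'+1=a+b+c+2$, so $b'-1>b$. Then \eqref{eq:Kp} is negative on $K_p(0,b'-1,b')$.

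Now \eqref{eq:K0} gives $h(a,b,c+1)\ge0$. All generators in $\rho$ have height at most $a$. So $f_3$ and $r_1$ vanish at $(a,b,c)$, and \eqref{eq:K0} gives $h(a+1,b,c)=0$. Then \eqref{eq:Kp} gives $\rho[N]\ge0$, a contradiction.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:small}
Suppose $n\le5$, or $k\le7$, or $k\ge2n-3$. Then the extremal rays of $\Eff_k(X)$, and hence the facets of $\Nef^k(X)$, correspond bijectively to the members of $\R_k$ other than the $K_p(1,b,c)$ with $c<n$. For $n=3$ and $k=1,\dots,8$, they number $2,7,13,23,24,18,12,2$.

For all $k\ge1$ and $n\ge k+1$, a linear embedding $\PP^n\subset\PP^{n+1}$ identifies the groups $A_k$ and the cones $\Eff_k$ of the two Hilbert schemes.
\end{corollary}
\begin{proof}
A generator $K_p(a,b,c)$ with $a\ge2$ and $a+c\le n$ exists only if $n\ge6$ and $8\le k\le2n-4$. Those with $a=1$ and $c<n$ are not extremal, by Theorem \ref{thm:Kp}(1) below. The counts are read off from Table \ref{tab:omit}.

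The only generator of dimension $k$ with $c>k+1$ is $\Phi_p(0,1,k+2)$. The only relation at that index identifies it with $K_0(0,1,k+1)$. The last claim therefore follows from Proposition \ref{prop:gen}.
\end{proof}

For $n=3$, the counts $7$ and $13$ agree with \cite{Mo24}. The rays in dimensions $4$ through $7$ are displayed below, where $S=\{T_p,T_L,T_*,D_x,D_y,D_s,K\}$.
\begin{center}\small
\begin{tabular}{c|l|l|l|l|l}
$k$&$(0,1,2)$&$(0,1,3)$&$(0,2,3)$&$(1,2,3)$&collinear\\ \hline
4&$S$&$T_0,D_{xp},D_{yp},$&$E_1,E_2,E_3,K_p$&$\Phi_x$&$T(0,2),H(0,3),D(1,2),$\\
&&$D_{sL},K_x$&&&$D_x(1,3),K(1,3),K_x(2,3)$\\ \hline
5&$D$&$S$&$D_{xp},D_{yp},D_{sL}$&$E_1,E_2,E_3,$&$T(0,3),T(1,2),H(1,3),D(1,3),$\\
&&&&$K_p,K_L,\Phi$&$D_x(2,3),D_y(2,3),K(2,3)$\\ \hline
6&$T$&$H,D$&$S$&$D_{xp},D_{yp},D_{mL},$&$T(1,3),D(2,3)$\\
&&&&$D_{sL},D_{ym},K_x$&\\ \hline
7&&$T$&$F,D$&$S,D_m$&$T(2,3)$
\end{tabular}
\end{center}

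\begin{theorem}\label{thm:nef}
Every nef class on $X$ is effective, and products of nef classes are nef.
\end{theorem}
\begin{proof}
We claim that every effective class on $X\times X$ is a nonnegative combination of products of subvarieties. By Theorem \ref{thm:H}, it suffices to treat a $B\times B$-stable subvariety $W$. Let $Y,Y'$ be its two projections. If either has a dense orbit, then $W=Y\times Y'$.

Otherwise both are of type $T$, with invariants $j,j'$. By Proposition \ref{prop:orbits}, either $W=Y\times Y'$, or $W$ is the closure of the preimage of an irreducible curve $P(j,j')=0$ of bidegree $(d,d')$ with $d,d'>0$. On the product of the normalizations,
\[\operatorname{div}P(j,j')=mW-d\,(j)_\infty\times Y'-d'\,Y\times(j')_\infty\]
for some $m>0$. There are no other components. Indeed, along a divisor $Z\times Y'$ the function $j'$ is transcendental over $\mathbb C(Z)$, so $P(j,j')$ is a unit unless $j$ has a pole on $Z$. The same holds with the factors exchanged. This proves the claim.

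So the diagonal of any subvariety $Z\subseteq X$ has class $\sum c_i[Y_i\times Y_i']$ with $c_i\ge0$. For a nef class $\nu$ of codimension $k$, this gives
\[\nu\cdot[Z]=\sum_{\dim Y_i=k}c_i(\nu\cdot Y_i)[Y_i'],\]
which is effective. Taking $Z=X$ proves the first statement, and arbitrary $Z$ gives the second.
\end{proof}

\section{The exceptional family}\label{sec:Kp}

\begin{theorem}\label{thm:Kp}
Let $N=K_p(a,b,c)$ with $a\ge1$ and $a+c\le n$. Put $\sigma=\max(1,a+b+c-n)$ and
\[\pi(j)=2^{-j}\left[\binom{a+j-\sigma}{a}-\binom{a+j-\sigma}{j}\right].\]
\begin{enumerate}
\item If $\pi(b)\ge\pi(c)$, then $N$ is not extremal. This inequality always holds when $a=1$.
\item There is an absolute constant $e_0$ with the following property. If $c=b+1$, $e=b-a\ge e_0$ and $n\ge a+2b$, then $N$ is extremal if and only if $a>e(e+1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Here $k=a+b+c-1$. For $0\le i\le a$, put $j^*=k+1-i-j$. \emph{Row $i$} consists of the points $(i,j)$ with both $j$ and $j^*$ in $[i,n]$. Its leftmost point, where $j=i$ or $j^*=n$, is its \emph{boundary} point. The other points are \emph{interior}, and they are permuted by $j\mapsto j^*+1$.

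Define classes in $A_k(X)$ by
\[G(i,j)=K_p(i,j,j^*)\quad(i<j<j^*),\qquad G(i,i)=K_x(i-1,i,i^*),\qquad G(i,j^*)=-G(i,j).\]
All functions are taken to be zero for $i=-1$. At interior points put
\[\Delta(i,j)=\tfrac13\bigl(2G(i,j-1)-G(i,j)-G(i-1,j)\bigr).\]
If $j>j^*+1$, then $\Delta(i,j)=K_0(i,j^*+1,j)$ by (R18). If $j=j^*+1$, then $\Delta(i,j)=K_p(i,j-1,j)$. In general,
\[\Delta(i,j)+\Delta(i,j^*+1)=G(i,j-1)-G(i,j).\]

Let $(i,J)$ be the rightmost point of row $i$. Define $U$ recursively by
\[U(i,J)=U(i-1,J)+\Delta(i,J),\qquad U(i,j-1)=U(i,j)+\Delta(i,j).\]
Then $U(i,j)-U(i,j^*)=G(i,j)$. Every $U(i,j)$ is effective: for $j\ge j^*$ this follows from the recursion, and for $j<j^*$ from this identity.

At interior points put $\Theta(i,j)=U(i-1,j)+U(i,j-1)-2U(i,j)$. Then $\Theta(i,J)=0$, and
\[\Theta(i,j)-\Theta(i,j^*+1)=G(i-1,j)+G(i,j-1)-2G(i,j)-3\Delta(i,j^*+1)=0.\]
For $j>j^*+2$, relation (R15) gives
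\[\Theta(i,j-1)-\Theta(i,j)=\Delta(i-1,j)+\Delta(i,j-1)-2\Delta(i,j)=\Phi_p(i,j^*+2,j).\]
So $\Theta$ is effective and symmetric on each row, and it increases by effective classes towards the middle.

Consider the random walk that lowers $i$ or $j$ by one, each with probability $1/2$. It stops at a boundary point or when $i=-1$. Let $P_z(j)$ be the probability that the walk from $(a,j)$ stops at the boundary point $z$. Then
\[U(a,j)=\sum_zP_z(j)\,U(z)-\tfrac12\,\mathbb E\sum\Theta,\]
where the last sum runs over the interior points visited.

Run the walks from $(a,b)$ and $(a,c)$ with the same steps. The first stops no later than the second. While the first is running, the second is closer to the middle of their common row. At the start, $\Theta(a,c)-\Theta(a,b)=\Phi_p(a,b+1,c+1)$. Therefore
\begin{equation}\label{eq:walk}
N=U(a,b)-U(a,c)=\sum_z\bigl(P_z(b)-P_z(c)\bigr)U(z)+\tfrac12\Phi_p(a,b+1,c+1)+(\text{effective}).
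\end{equation}

Let $z_0$ be the boundary point of row $0$. By the reflection principle, $P_{z_0}(j)$ is a positive constant times $\pi(j)$. It is positive for $j=b,c$, because $\sigma\le b$. A path from $(a,b)$ to $z_0$ meets every path from $(a,c)$ to another boundary point $z$. Exchanging their tails gives
\[P_z(b)P_{z_0}(c)\ge P_{z_0}(b)P_z(c).\]
So $\pi(b)\ge\pi(c)$ implies $P_z(b)\ge P_z(c)$ for all $z$. Then \eqref{eq:walk} is an effective decomposition of $N$. It involves $\Phi_p(a,b+1,c+1)$, which is not proportional to $N$ by Theorem \ref{thm:main}. Hence $N$ is not extremal.

If $a=1$, then $\pi(j)=2^{-j}(j+1-\max(2,\sigma))$, which is nonincreasing for $j\ge b$.
\end{proof}

\begin{proof}[Proof of (2)]
Now $\sigma=1$, and
\[\frac{\pi(b+1)}{\pi(b)}-1=\frac{2a-e^2-e}{2e(a+e+1)}.\]
If $a\le e(e+1)/2$, part (1) applies. Assume $a>e(e+1)/2$. For large $e$, the displayed quantity then lies between $e^{-3}$ and $e^{-1}$.

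Call a function \emph{harmonic} if its value at $(i,j)$ is the average of its values at $(i-1,j)$ and $(i,j-1)$. Let $U_0(i,j)$ be the multiple of
\[2^{-i-j}\,\frac{j-i}{i+j}\binom{i+j}{i}\]
with $U_0(a,b)=1$, where the fraction is read as $1$ at $(0,0)$. It is harmonic for $j>i$, and $U_0(i,j)/(j-i)$ is nonincreasing in $j$.

We define real functions $U$ and $V$. On rows $i\le a-2$ let $U=U_0$ and $V=0$. On the last two rows, for $t\ge0$, let
\begin{align*}
(U-U_0)(a-1,a-1+t)&=2^{-t}\epsilon_1,&(U-U_0)(a,a+t)&=2^{-t}(\epsilon_2+t\epsilon_1/4),\\
V(a-1,b+1+t)&=2^{-t}\mu,&V(a,b+1+t)&=2^{-t}(\nu+t\mu/2).
\end{align*}
Here $\mu=U(a-1,b+1)$ and $\nu=U(a,b+1)$. We choose $\epsilon_1,\epsilon_2$ to solve the linear equations
\[\epsilon_1=V(a-1,b+e+3),\qquad\epsilon_2=V(a,b+e+1).\]
For large $e$ the solution is positive and $O(e2^{-e})$, uniformly in $a$. In particular $\mu,\nu\le1+3/e$. The function $U$ is harmonic for $j>i$, and $V$ is harmonic for $j>b+1$. The choice of $\epsilon_1,\epsilon_2$ gives $U(i,i)=V(i,i^*)$ for $1\le i\le a$.

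Define a function $\phi$ on generators. For $i\le a$, put
\[\phi(K_p(i,j,j^*))=U(i,j)-V(i,j^*),\qquad\phi(K_x(0,k+1))=U(0,0).\]
Define $\phi$ on the $K_0$ and $\Phi_p$ with first index $i\le a$ by requiring it to kill (R18) and (R15). Let $\phi$ be zero on all other generators. Harmonicity gives the following values.
\begin{itemize}
\item For $i\le a-2$, the value $\phi(K_0(i,b',c'))$ is $\frac23U(i,b')$ if $c'=b'+1$, and zero otherwise. Hence $\phi(\Phi_p)\ge0$ on these rows.
\item For $i=a-1,a$, we have $\phi(K_0(i,b',c'))=V(i,c'-1)-V(i,c')$. This is nonnegative since $2\nu\ge\mu$. Further, $\phi(\Phi_p(i,b',c'))$ is zero if $b'>i+1$, and nonnegative if $b'=i+1$.
\end{itemize}

For large $e$, we have $\phi(N)=U(a,b)-U(a,b+1)<0$, and $\phi\ge0$ on every other $K_p$. On row $a$ the latter follows from
\[1-\frac te>2^{-t}\Bigl(1+\frac t2\Bigr)\Bigl(1+\frac3e\Bigr)\qquad(1\le t\le e-1).\]
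On row $a-1$ it follows from $t/(e+2)>2^{t-e-2}(1+O(2^{-e}))$ for $1\le t\le e+1$.

If $N$ were not extremal, there would be a relation $\rho$ on $\R_k$ whose only negative coefficient is on $N$. Then $\phi(\rho)>0$. On the other hand, all generators in $\rho$ have height at most $a$. So (R13) and (R17) do not occur in $\rho$, and (R15) and (R18) occur only with first index at most $a$. Relation (R16) occurs with coefficients $f_2\ge0$, and $\phi$ is nonpositive on it. All the other relations are killed by $\phi$. Hence $\phi(\rho)\le0$, a contradiction.
\end{proof}

\appendix
\section{Computing the relations}\label{app}

We prove Proposition \ref{prop:rel}.

\subsection{Eigenfunctions}
For $I=(a,b,c)$ with $a\ge0$, let $\Omega_I$ be the variety of flags $p\in L\subset\Pi$ with $p\in\Lambda_a$, $L\subseteq\Lambda_b$ and $\Pi\subseteq\Lambda_c$. Let $W_1\subset W_2\subset W_3$ be the tautological bundles. A type $Y$ gives a bundle over $\Omega_I$ that maps birationally onto $Y(I)$.

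For $i=1,2,3$, the natural section of $(W_i/W_{i-1})^*$ vanishes where $p\in\Lambda_{a-1}$, where $L\subseteq\Lambda_{b-1}$, or where $\Pi\subseteq\Lambda_{c-1}$. Pushing these divisors forward to $X$ gives $\alpha Y$, $\beta Y$ and $\gamma Y$, without the terms whose first index is $-1$. The operators $\partial_i$ arise when the flag acquires an extra freedom inside $\Pi$.

Let $f$ be a rational function on $Y$ that is an eigenfunction for the stabilizer of $(p,L)$. It defines a rational section of a line bundle pulled back from $\Omega_I$. The first Chern class of that bundle is the weight $\chi$ of $f$. Differences of $\xi$ have weight $v$, slopes $\lambda$ have weight $u$, and differences of $\eta$ have weight $w$. Hence
\begin{equation}\label{eq:weight}
(\operatorname{div}f)(I)=\chi\,Y(I),
\end{equation}
again without the terms of first index $-1$ on the right. The same argument works on a line, using only the weight $v$.

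A collinear component of $\operatorname{div}f$ pushes forward to zero unless its line determines $\Pi$. This happens in three cases:
\begin{itemize}
\item the line is general and $a=0$;
\item the line is general through $p$ and $(a,b)=(0,1)$;
\item the line is $L$ and $I=(0,1,2)$.
\end{itemize}
We obtain a collinear generator with $(b,c)$, $(0,c)$ or $(0,1)$ respectively. In each relation below, moving this generator to the right side of \eqref{eq:weight} gives exactly the term of first index $-1$ prescribed in Section \ref{sec:chow}.

\subsection{Triangles and double points}
Write a triangle as a point $z$ together with a pair. For $H$ and $T_*$ the point $z$ lies on $L$, and for $T_p$ it equals $p$. For $F$ and $T_*$ the pair is collinear with $p$, and for $T_L$ it lies on $L$. Let $\delta$ denote the difference of a coordinate over the pair. We use the following functions.
\begin{center}\small
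\begin{tabular}{c|c|l|c|l}
&$Y$&$f$&weight&collinear part of $\operatorname{div}f$\\ \hline
R1&$T$&$(\text{area})^2$&$2(u+2v)$&$2\,$(all)\\
R2&$T$&$\prod_{i<j}(\xi_i-\xi_j)/\text{area}$&$v-u$&$-$(all)\\
R3&$H$&$\delta\eta/\delta\xi-\lambda(z)$&$u$&(a point on $L$)\\
R4&$H$&$(\delta\eta-\lambda(z)\delta\xi)^2$&$2w$&$2\,$(a point on $L$)\\
R5&$F$&$\xi(z)-\xi(\text{pair})$&$v$&$3\,$(collinear with $p$)\\
R6&$F$&$(\delta\eta)^2$&$2w$&\\
R7&$D$&$\xi(x)-\xi(y)$&$v$&\\
R8&$T_p$&$(\delta\xi)^2$&$2v$&$2\,$(containing $p$)\\
R9&$T_L$&$(\delta\lambda)^2$&$2u$&\\
R10&$T_*$&$(\delta\eta)^2$&$2w$&$-6\,$(contained in $L$)\\
R11&$D_x$&vertical distance from $y$ to $m$&$w$&($2x+y$ with $x\in L$)\\
R12&$D_s$&$\eta(x)-\eta(y)$&$w$&\\
R13&$D_{xp}$&$\xi(y)-\xi(m)$&$v$&($2p+y$)\\
R14&$D_{sL}$&$\lambda(x)-\lambda(y)$&$u$&
\end{tabular}
\end{center}
The non-collinear part of $\operatorname{div}f$ consists of the terms of the relation that carry no operator. The orders of vanishing are computed as follows.

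On $T$, the squared area and the discriminant of the $\xi_i$ vanish simply along $D$. They vanish doubly along the collinear locus and along $F$ respectively. They have poles of orders $2$ and $4$ along $H$. This gives (R1) and (R2).

The other triangle types have smooth birational models in $\PP^2\times\Hilb_2\PP^2$. We blow up the locus where $z$ lies in the pair. The exceptional divisors map birationally onto $D_x$ for $H$, onto $D_s$ for $F$, onto $D_{xp}$ for $T_p$, and onto $D_{sL}$ for $T_L$. For $T_*$ there are two, mapping onto $D_{xp}$ and $D_{sL}$. The punctual schemes in each of these types have codimension at least two.

A squared difference vanishes simply where the pair is nonreduced, and has a double pole where the coordinate of one point becomes infinite. The functions in (R3) and (R5) vanish simply on the exceptional divisor. The function in (R10) has a double pole on both exceptional divisors. The functions in (R4), (R6), (R8) and (R9) are units there.

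Each order must be multiplied by the degree of the divisor over its image. This degree is $2$ for $T_L\subset H$ and for $T_p\subset F$. It is $3$ for the collinear divisors in $F$ and $T_*$. It is $1$ for the other divisors that occur.

For double points, use the variety of quadruples $(x,y,m,s)$ with $x\in m\cap s$ and $y\in s$, blown up along $\{x=y,\ m=s\}$. The exceptional divisor maps birationally onto the curvilinear type in the relation. Along it, the distance from $x$ to $y$ and the angle between $m$ and $s$ both vanish simply; their ratio is the curvature. The divisor $x=y$ is contracted to fat points, and the divisor $m=s$ is collinear.

Up to a unit, the functions in (R7), (R12) and (R14) equal the distance near the exceptional divisor. Those in (R11) and (R13) equal the angle. Their remaining zeros and poles are simple, and are visible from the formulas.

On a line, the functions $\prod_{i<j}(\xi_i-\xi_j)^2$ on $T$, $(\delta\xi)^2$ on $H$, and $\xi(x)-\xi(y)$ on $D$ give (R20), (R21) and (R22).

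\subsection{Punctual schemes}
The punctual schemes in $\Pi$ that contain a given double point $(x,m)$ form a projective line. The curvature has a simple zero at the collinear scheme and a simple pole at the fat point. Let $y_1,y_2,y_3$ be the first Chern classes of the duals of the successive quotients of the flag $x\in m\subset\Pi$. The curvature is a rational section of a line bundle with first Chern class $2y_2-y_1-y_3$.

Index the types $K_0,K_L,K_p,K_m,K_x,K$ by the relative positions $\omega=123,213,132,312,231,321$. Put $(t_1,t_2,t_3)=(\alpha,\beta,\gamma)$. Monk's formula gives
\[C_\omega-\Phi_\omega=\bigl(2t_{\omega(2)}-t_{\omega(1)}-t_{\omega(3)}\bigr)K_\omega-3K_{\omega\cdot(12)}+3K_{\omega\cdot(23)}.\]
The last two terms appear only when the transposition lowers the length of $\omega$. Here $C_\omega$ is the collinear section, which supplies the term of first index $-1$. The class $\Phi_\omega$ is the image of the fat section. It equals $\Phi_p,\Phi_x,\Phi$ for $\omega=123,213,312$, and is zero otherwise. The six identities are (R15), (R16), (R18), (R17), (R19) and \eqref{eq:extra}, in the order in which the permutations were listed. \qed

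\end{document}
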